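\documentclass[a4paper, 12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathbb E}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\title{A short proof of the seed bounds for $\varepsilon$-almost collision-flat universal hash functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the lower bounds of Wiese and Boche on the seed set of an $\varepsilon$-almost collision-flat universal (ACFU) hash function. The principal bound comes from one application of the Cauchy--Schwarz inequality, to a function whose moments can be read off from the definition. The same line shows that its denominator is positive and identifies the extremal functions with duals of mosaics of quasi-symmetric designs. The results on optimal $\varepsilon$ follow from the same moments. No theorem on hash functions, codes or designs is needed, and the proof of the general bounds also applies to non-uniform seeds.
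\end{abstract}

\section{Introduction}

Consider a function $f:\mc X\times\mc S\to\mc A$, where $\mc X$ (the \textit{points}), $\mc S$ (the \textit{seeds}) and $\mc A$ (the \textit{values}) are nonempty finite sets. Throughout, we write
\[
    v=\abs{\mc X},\qquad b=\abs{\mc S},\qquad a=\abs{\mc A},\qquad r=b/a.
\]
Following Wiese and Boche \cite{WB}, $f$ is \textit{$\varepsilon$-almost collision-flat universal ($\varepsilon$-ACFU)}, where $\varepsilon\geq0$, if for each $\alpha\in\mc A$,
\begin{enumerate}[label=(ACFU\arabic*), leftmargin=*, labelindent=\parindent]
    \item every point $x$ has exactly $r$ seeds $s$ with $f(x,s)=\alpha$,
    \item any two distinct points $x,x'$ have at most $\varepsilon r$ seeds $s$ with $f(x,s)=f(x',s)=\alpha$.
\end{enumerate}
It is \textit{nontrivial} if $2\leq a<v$. Requiring the bound in (ACFU2) for every event $f(x,s)=\alpha$, $f(x',s)=\alpha'$ gives the smaller class of \textit{$\varepsilon$-almost strongly universal ($\varepsilon$-ASU)} hash functions \cite{Stinson_AC}.

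ACFU hash functions serve to extract secret keys in privacy amplification. Each use consumes a random seed, so one wants to know how small $b$ can be. The main theorem of \cite{WB} gives two lower bounds, which we restate as Theorem \ref{thm:main}. Our purpose is to simplify its proof.

The proof in \cite{WB} uses the variance method \cite{Stinson_AC,Stinson_variance}. It fixes a seed, takes the $k$ points which this seed sends to one value, and then \textit{removes} the seed. Double counting over the remaining seeds leads to an inequality which amounts to
\begin{equation}\label{eq:old}
    k\Bigl(\frac ba-1\Bigr)^2\leq(b-1)\Bigl((k-1)\Bigl(\frac{\varepsilon b}{a}-1\Bigr)+\frac ba-1\Bigr).
\end{equation}
This has to be solved for $b$. The resulting denominator is shown to be nonzero with the help of results of Sarwate \cite{Sarwate} and Stinson \cite{Stinson_comb}, and finally $k$ is replaced by $v/a$. One could also obtain \eqref{eq:old} by quoting Johnson's bound for constant-weight codes \cite{Johnson}, as Stinson does for orthogonal arrays \cite[Section 3.1]{Stinson_OA}. This moves the counting into Johnson's theorem and leaves the later steps to be done.

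We use the same $k$ points, and our proof is also a second-moment argument, but we \textit{keep} the fixed seed. The moments are then given by (ACFU1) and (ACFU2) directly, and they do not involve $b$. The number of seeds enters only once, as the factor $b-1$ in the Cauchy--Schwarz inequality. So there is nothing to solve for, and the denominator is positive because it bounds a nonzero variance.

The Cauchy--Schwarz step is classical. It is Samuelson's inequality \cite{Samuelson}, a case of Cantelli's: none of $b$ numbers lies more than $\sqrt{b-1}$ standard deviations from their mean. The idea of bounding the size of a sample space by estimating the probability of one outcome from moments is also known. For exactly independent pairs or tuples of variables, see Benjamini, Gurel-Gurevich and Peled \cite[Section 4.8]{BGP} and Gavinsky and Pudl\'ak \cite{GP}. Our contribution is to derive the results of \cite{WB} in this way.

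Section \ref{sect:prelims} fixes the design-theoretic language. The complete proof of the main theorem consists of Lemma \ref{lem:moments} and the proof of Theorem \ref{thm:main}. The rest of Section \ref{sect:structure} deduces the case of equality and the results on optimal $\varepsilon$. Statement numbers from \cite{WB} refer to its arXiv version.

\section{Preliminaries on mosaics}\label{sect:prelims}

For any $f:\mc X\times\mc S\to\mc A$, define the \textit{blocks} and the \textit{dual blocks}
\[
    B_{s,\alpha}=\{x\in\mc X:f(x,s)=\alpha\},\qquad
    B_{x,\alpha}=\{s\in\mc S:f(x,s)=\alpha\}.
\]
Let $D_\alpha$ be the incidence structure on $\mc X$ with blocks $(B_{s,\alpha})_{s\in\mc S}$. Its \textit{dual} $\tilde D_\alpha$ is the structure on $\mc S$ with blocks $(B_{x,\alpha})_{x\in\mc X}$. Repeated blocks are counted with multiplicity. The family $(D_\alpha)_{\alpha\in\mc A}$ is the \textit{mosaic} of $f$, and $(\tilde D_\alpha)_{\alpha\in\mc A}$ is its dual. A mosaic \cite{GGP,WB} is a partition of $\mc X\times\mc S$ into incidence relations, so mosaics and functions determine each other.

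A \textit{balanced incomplete block design}, or BIBD$(n,k,\lambda)$, has $n$ points and blocks of size $k$, with any two distinct points in exactly $\lambda\geq1$ blocks. It is \textit{nontrivial} if $1<k<n$. In that case, counting the pairs through a point shows that the point lies in $\lambda(n-1)/(k-1)$ blocks. A BIBD is \textit{quasi-symmetric} if the size of the intersection of two blocks takes exactly two values, the \textit{intersection numbers}.

\section{Seed bounds and extremal structure}\label{sect:structure}

We write $\E$ for the average over $s\in\mc S$. Everything rests on the following computation.

\begin{lem}\label{lem:moments}
    Let $f$ be $\varepsilon$-ACFU, let $\alpha\in\mc A$, and let $B$ be a set of $k\geq1$ points. The function $u(s)=\frac ak\abs{B\cap B_{s,\alpha}}-1$ satisfies
    \[
        \E u=0,\qquad \E u^2\leq a\varepsilon-1+\frac{a(1-\varepsilon)}{k}.
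    \]
    Equality holds if and only if $\abs{B_{x,\alpha}\cap B_{x',\alpha}}=\varepsilon r$ for all distinct $x,x'\in B$.
\end{lem}

\begin{proof}
    The number $\abs{B\cap B_{s,\alpha}}$ is a sum of $k$ indicator functions of $s$. Each has mean $1/a$ by (ACFU1), and the product of any two has mean at most $\varepsilon/a$ by (ACFU2). Hence $\E u=0$ and $\E u^2+1\leq\frac{a^2}{k^2}\cdot\frac{k+k(k-1)\varepsilon}{a}$, with equality exactly as stated.
\end{proof}

\subsection{General $\varepsilon$}

\begin{thm}[\cite{WB}, Theorem 3.4]\label{thm:main}
    Every nontrivial $\varepsilon$-ACFU hash function satisfies
    \begin{equation}\label{eq:main}
        b\geq1+\frac{v(a-1)^2}{\varepsilon a(v-a)+a^2-v}
    \end{equation}
    and
    \begin{equation}\label{eq:simple}
        b\geq\frac a\varepsilon,
    \end{equation}
    and both denominators are positive.
\end{thm}

\begin{proof}
    Let $\Delta$ be the denominator in \eqref{eq:main}. It suffices to show $\varepsilon b\geq a$ and $(b-1)\Delta\geq v(a-1)^2$. We may assume $\varepsilon\leq1$, since both left-hand sides are nondecreasing in $\varepsilon$ and (ACFU1) alone makes $f$ $1$-ACFU.

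    Fix a seed $t$. One of its $a$ blocks, say $B=B_{t,\alpha}$, has $k\geq v/a>1$ points. Two of them collide in $\alpha$ under $t$, so (ACFU2) gives $\varepsilon b/a\geq1$.

    Take $u$ from Lemma \ref{lem:moments} for this $B$ and $\alpha$, and put $w=b\,\mathbf 1_{\{t\}}-1$. Then $\E w^2=b-1$ and $\E(uw)=u(t)-\E u=a-1$. By Cauchy--Schwarz, the lemma, and $1/k\leq a/v$, in this order,
    \begin{equation}\label{eq:chain}
        (a-1)^2\leq(b-1)\,\E u^2\leq(b-1)\Bigl(a\varepsilon-1+\frac{a(1-\varepsilon)}{k}\Bigr)\leq(b-1)\frac\Delta v.
    \end{equation}
    This completes the proof.
\end{proof}

The extremal functions are found by asking when each of the three steps in \eqref{eq:chain} is tight.

\begin{cor}[cf.\ \cite{WB}, Corollary 3.5]\label{cor:equality}
    Let $f$ be a nontrivial $\varepsilon$-ACFU hash function with $\varepsilon<1$ which attains equality in \eqref{eq:main}. Then every $\tilde D_\alpha$ is a nontrivial quasi-symmetric BIBD$(b,r,\lambda)$ with intersection numbers $0$ and $\mu$, where
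    \[
        \lambda=\frac{v(b-a)}{a^2(b-1)},\qquad\mu=\varepsilon r.
    \]
    Conversely, let $f$ be a function all of whose $\tilde D_\alpha$ are nontrivial quasi-symmetric BIBDs with the same parameters and with intersection numbers $0$ and $\mu$. Then $f$ is a nontrivial $(\mu/r)$-ACFU hash function attaining equality in \eqref{eq:main}.
\end{cor}

\begin{proof}
    Assume equality. Then \eqref{eq:chain} is tight for every block with at least $v/a$ points. As $\varepsilon<1$, the third step forces such a block to have exactly $v/a$ points. The $a$ blocks of a seed partition $\mc X$, so all blocks have size $k=v/a$, and \eqref{eq:chain} is tight for all $t$ and $\alpha$.

    By the first step, $u$ is a multiple of $w$. Thus the numbers $\abs{B_{t,\alpha}\cap B_{s,\alpha}}$, $s\neq t$, are all equal. Their sum is $k(r-1)$, so each equals $k(r-1)/(b-1)=\lambda$. By the second step, two blocks of $\tilde D_\alpha$ which share a seed $t$ share exactly $\mu$ seeds. This case occurs because $k>1$. Hence $1\leq\mu<r<b$, and $\tilde D_\alpha$ is a nontrivial BIBD$(b,r,\lambda)$.

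    If no two blocks of $\tilde D_\alpha$ were disjoint, then $D_\alpha$ would be a BIBD$(v,k,\mu)$, and we would have $\mu(v-1)=r(k-1)$ as well as $\lambda(b-1)=k(r-1)$. With $v=ak$ and $b=ar$, these equations between positive integers read
    \[
        r-\mu=k(r-a\mu),\qquad k-\lambda=r(k-a\lambda).
    \]
    Both left-hand sides are positive, so $r>k$ and $k>r$. This contradiction shows that $0$ is an intersection number.

    For the converse, the $a$ dual blocks of a point partition $\mc S$ and have a common size less than $b$. So this size is $r$, we have $a\geq2$, and $f$ is $\varepsilon$-ACFU with $\varepsilon=\mu/r\leq1$. If $\lambda$ is the common pair count of the designs, then every $B_{t,\alpha}$ has size $k=\lambda(b-1)/(r-1)>1$, whence $v=ak>a$. All three steps of \eqref{eq:chain} are now tight. Indeed, $u$ has mean zero and is constant off $t$, so it is a multiple of $w$. The dual blocks of two points of $B_{t,\alpha}$ share $t$, so they share $\varepsilon r$ seeds. Finally, $k=v/a$.
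\end{proof}

\begin{rem}
    The hypothesis $\varepsilon<1$ is not stated in \cite[Corollary 3.5]{WB}, but it is needed. For $\varepsilon=1$, the bound \eqref{eq:main} reads $b\geq a$. It is attained exactly when every $f(x,\cdot)$ is a bijection, and then the dual blocks are singletons. For $\varepsilon>1$, equality is impossible.
\end{rem}

\subsection{Optimal $\varepsilon$}

For $2\leq a<v$, the \textit{optimal} $\varepsilon$ is
\[
    \varepsilon_0=\frac{v-a}{a(v-1)}=\frac1a-\frac{a-1}{a(v-1)}.
\]
In \cite{WB}, the next theorem is derived from the results of Sarwate and Stinson \cite{Sarwate,Stinson_comb}. Here it is the case $B=\mc X$ of Lemma \ref{lem:moments}.

\begin{thm}[\cite{WB}, Lemma 3.1 and Theorem 3.7]\label{thm:optimal}
    A nontrivial $\varepsilon$-ACFU hash function has $\varepsilon\geq\varepsilon_0$. If $\varepsilon=\varepsilon_0$, then every $D_\alpha$ is a BIBD$(v,v/a,\varepsilon_0r)$. Conversely, if all $D_\alpha$ of a function $f$ are nontrivial BIBD$(v,k,\lambda)$, then $f$ is $\varepsilon_0$-ACFU.
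\end{thm}

\begin{proof}
    With $B=\mc X$, the lemma says that
    \[
        0\leq\E u^2\leq\frac{a(v-1)}{v}(\varepsilon-\varepsilon_0).
    \]
    So $\varepsilon\geq\varepsilon_0$. If $\varepsilon=\varepsilon_0$, both inequalities are tight. The first then says that all blocks of $D_\alpha$ have size $v/a$, and the second that any two points lie in $\varepsilon_0r$ of them.

    Conversely, $v=ak$, and each point lies in $\lambda(v-1)/(k-1)$ blocks of each $D_\alpha$. These $a$ equal numbers add up to $b$, which gives (ACFU1) and $\lambda/r=(k-1)/(v-1)=\varepsilon_0$.
\end{proof}

The third seed bound of Wiese and Boche \cite[Corollary 3.8]{WB} is obtained there for $\varepsilon=\varepsilon_0$ from an inequality of Roy \cite{Roy} and Mikhail \cite{Mikhail}. The integrality argument behind that inequality can be applied to $f$ directly, and it covers all $\varepsilon<1/a$.

\begin{cor}
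    A nontrivial $\varepsilon$-ACFU hash function with $\varepsilon<1/a$, in particular one with $\varepsilon=\varepsilon_0$, satisfies
    \[
        b\geq\frac{a(v-1)}{a-1}.
    \]
\end{cor}

\begin{proof}
    Each number $m$ of seeds counted in (ACFU2) satisfies $am<r$, hence $am\leq r-1$. So $f$ is $(1/a-1/b)$-ACFU, and Theorem \ref{thm:optimal} gives $1/a-1/b\geq\varepsilon_0$. This is the claim.
\end{proof}

\subsection{An example}

\begin{ex}[\cite{WB}, Example 3.10]
    Let $q$ be a prime power and $n\geq2$. Let $\mc H$ contain one nonzero vector from each one-dimensional subspace of $\mathbb F_q^n$. For points $(h,\beta)\in\mc H\times\mathbb F_q$ and seeds $s\in\mathbb F_q^n$, put $f(h,\beta;s)=h\cdot s+\beta$. The blocks of each $\tilde D_\alpha$ are the affine hyperplanes, and two of these share $0$ or $q^{n-2}$ seeds. Thus $f$ is $(1/q)$-ACFU. Here $v=q(q^n-1)/(q-1)$ and $\Delta=q(q-1)$, so both sides of \eqref{eq:main} equal $q^n$.
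\end{ex}

\subsection{ASU hash functions and non-uniform seeds}

Two small changes to the proof of Theorem \ref{thm:main} give further bounds.

If $f$ is $\varepsilon$-ASU, there is no need to pass to a block. Take $u(s)=\frac av\abs{\{x:f(x,s)=f(x,t)\}}-1$. Again $u(t)=a-1$, and the proof of Lemma \ref{lem:moments} applies with $k=v$. The first two steps of \eqref{eq:chain} then yield Stinson's bound \cite{Stinson_AC},
\[
    b\geq1+\frac{v(a-1)^2}{\varepsilon a(v-1)+a-v}.
\]

Next, let the seed have an arbitrary distribution $P$, and read (ACFU1) and (ACFU2) as $P(B_{x,\alpha})=1/a$ and $P(B_{x,\alpha}\cap B_{x',\alpha})\leq\varepsilon/a$. Take means with respect to $P$, and for a seed $t$ with $P(t)>0$ use $w=\mathbf 1_{\{t\}}/P(t)-1$. The proof goes through with $1/P(t)$ in place of $b$. Hence the right-hand sides of \eqref{eq:main} and \eqref{eq:simple} are lower bounds on $1/\max_tP(t)$, and their logarithms bound the min-entropy of the seed.

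\section{Open questions}

Our argument describes the functions attaining \eqref{eq:main}, but it does not decide for which parameters they exist. It also adds nothing to the classification of the functions attaining \eqref{eq:simple}, which is left open in \cite{WB}. Another question from that paper, whether the members of a mosaic of BIBDs must be resolvable, has been answered in the negative by Kr\v cadinac \cite{Krcadinac}.

\end{document}
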